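\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfz}{\mathbf{z}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ind}{ind}

\title{Period collapse for nonattacking chess riders}
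\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 00A08, 52B20, 52C35.}
\keywords{Nonattacking, fairy chess, riders, Ehrhart theory, inside-out polytope, quasipolynomial, period collapse, trajectories}

\begin{document}

\begin{abstract}
The number of nonattacking placements of $q$ riders on an $n\times n$ board is a quasipolynomial in $n$ whose period divides the denominator of an inside-out polytope. Chaiken, Hanusa, and Zaslavsky conjectured that period and denominator are always equal. Hanusa and Mahankali determined the denominator for riders with two moves and asked whether equality holds at least for these.

We disprove the conjecture and answer the question in the negative. For eight riders with moves $(7,1)$ and $(-14,3)$ the denominator is $420$ and the period is $210$; this example belongs to an infinite family. For each $k\geq3$ there are $k$-move riders for which, already with three pieces, the ratio of denominator to period is arbitrarily large.

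We also prove equality, for every $q$, for three infinite families of two-move riders. This gives the exact periods of all two-move partial nightriders.
\end{abstract}

\maketitle

\section{Introduction}

The $q$-Queens Problem asks for the number of ways to put $q$ nonattacking copies of a chess piece on an $n\times n$ board. When the piece is a \emph{rider}, such as the queen, the bishop, or the fairy nightrider, Chaiken, Hanusa, and Zaslavsky \cite{qqs1} showed that the answer is a quasipolynomial in $n$. They count lattice points in an inside-out polytope in the sense of Beck and Zaslavsky \cite{IOP}, so the period of the quasipolynomial divides the denominator of that polytope. They conjectured that the two numbers are equal for every rider and every $q$ \cite[Conjecture~8.6]{qqs2}, and returned to the conjecture in \cite{qqs4,qqs5}. It is known to hold for two pieces \cite{qqs2}, for riders with one move \cite{qqs4}, and for the bishop \cite{qqs6}.

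For riders with two moves, Hanusa and Mahankali \cite{HM} expressed the denominator in terms of the trajectories of a billiards-like dynamical system, whose dynamics were studied further by Nogueira and Troubetzkoy \cite{NT}. The main theorem of \cite{HM} gives an upper bound for the period. Question~7.15 there asks whether this bound is always attained.

In this paper we show that it is not. Theorem~\ref{thm:two} gives infinitely many two-move riders whose denominator is divisible by $4$ while the period is not. Theorem~\ref{thm:three} shows that with any larger number of moves the period can miss an arbitrarily large prime factor of the denominator. This happens with three pieces, the fewest possible. Hence the conjecture holds for all riders with $k$ moves if and only if $k=1$.

A period smaller than the denominator is called \emph{period collapse} in Ehrhart theory; see McAllister and Woods \cite{MW} for constructions and Kasprzyk and Wormleighton \cite{KW} for a geometric explanation for certain polygons. To decide when it occurs we compute the leading term of the generating function at a root of unity as a sum of local contributions. The method descends from McMullen's theorem on indices of faces \cite{McMullen} and the local formula of Berline and Vergne \cite{BV}, and the contributions are Fourier--Dedekind sums of the kind studied in \cite{BDR}. In our two-move examples the contribution of a single trajectory vanishes. With three or more moves, the contributions of two different vertices cancel.

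The same method rules out collapse in other cases. Theorem~\ref{thm:exact} proves that period and denominator agree, for every $q$, throughout the three families of riders whose denominators are computed in \cite{HM}. In particular the periods of the partial nightriders, obtained there conditionally on the conjecture, are correct. We do not determine the period of every two-move rider.

Section~\ref{sec:background} fixes notation and recalls the theorem of Hanusa and Mahankali. Section~\ref{sec:cells} proves the local formula, and Section~\ref{sec:twomove} adapts it to two moves. The counterexamples are in Section~\ref{sec:collapse}, the exact periods are in Section~\ref{sec:exact}, and Section~\ref{sec:open} lists open questions.

\section{Background}\label{sec:background}

A rider $\bbP$ is given by a finite set of pairwise nonparallel \emph{moves} $(c,d)$, where $c$ and $d$ are coprime integers. Pieces at $\bfz_i=(x_i,y_i)$ and $\bfz_j$ attack each other if they satisfy an \emph{attack equation} $(\bfz_i-\bfz_j)\cdot(d,-c)=0$. We put $N=n+1$ and identify the board with the integer points of $(0,N)^2$. The number of nonattacking placements of $q$ unlabelled pieces is $u_\bbP(q;n)$, and its period as a quasipolynomial in $n$ is $\pi_q$.

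The equations $x_i=0$ and $x_i=1$ are the \emph{$x$-fixations}, and $y_i=0$ and $y_i=1$ are the \emph{$y$-fixations}. A \emph{vertex} is a point $\bfz\in[0,1]^{2q}$ that is the only solution of the attack equations and fixations it satisfies. Its denominator $\Delta(\bfz)$ is the least common denominator of its coordinates, and the \emph{denominator} $D_q$ is the least common multiple of all $\Delta(\bfz)$. We have $\pi_q\mid D_q$ \cite{IOP,qqs1} and $D_q\mid D_{q+1}$.

\begin{conjecture}[{\cite[Conjecture~8.6]{qqs2}}]\label{conj}
For every rider and every $q$, $\pi_q=D_q$.
\end{conjecture}

Whenever $\bbP$ has two moves $\bfm_1=(c_1,d_1)$ and $\bfm_2=(c_2,d_2)$, we assume that neither has slope $0$, $\infty$, or $\pm1$, and we write
\[
\delta=c_1d_2-c_2d_1,\qquad g=\gcd(c_1,c_2),\qquad h=\gcd(d_1,d_2).
\]
Note that $\gcd(g,h)=1$. A \emph{trajectory segment} of length $l$ is a sequence of $l$ distinct boundary points of $[0,1]^2$ in which consecutive points attack along $\bfm_1$ and $\bfm_2$ alternately. It is a \emph{corner segment} if it contains a corner. It is a \emph{rigid cycle} if it closes up and its equations have a unique solution. A \emph{crossing point} of some segments is an interior point that is attacked along both moves by points of those segments.

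\begin{theorem}[{\cite[Theorems~5.11 and 5.12]{HM}}]\label{thm:HM}
For a two-move rider, a configuration is a vertex if and only if its boundary points form a union of corner segments and rigid cycles and its interior points are crossing points of these. The denominator $D_q$ is the least common multiple of the denominators of
\begin{enumerate}
\item the points of rigid cycles, and of segments starting at a corner, of length at most $q$, and
\item the crossing points of one or two corner segments or rigid cycles of total length at most $q-1$.
\end{enumerate}
\end{theorem}

In particular $D_2=\lcm\big(\max(|c_1|,|d_1|),\max(|c_2|,|d_2|)\big)$.

\section{Cells and roots of unity}\label{sec:cells}

In this section $\bbP$ is any rider. The poles of the rational function
\[
U_q(t)=\sum_{N\geq1}q!\,u_\bbP(q;N-1)\,t^N
\]
are roots of unity, and $\pi_q$ is the least common multiple of the orders of these roots. Fix a prime $p$ and a power $P>1$ of $p$. Then $P\mid\pi_q$ if and only if $U_q$ has a pole at a root of unity of order divisible by $P$. We call the elements of $\bbZ_{(p)}$ \emph{$p$-integral}, and we let $q_0$ be the least $q$ with $P\mid D_q$.

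The attack equations and fixations cut $[0,1]^{2q}$ into relatively open polytopes, which we call \emph{cells}. For a cell $F$, let $\calH(F)$ be the set of all equations that hold on $F$, and let $L_F$ be the subspace defined by the attack equations among them. The \emph{rank} of $F$ is its codimension. The \emph{index} $\ind F$ is the least positive $N$ such that $\calH(F)$, written for the square $[0,N]^2$, has an integer solution. Here and below, solutions need not lie in the square.

\begin{definition}
A cell $F$ is \emph{obstructed} if $P\mid\ind F$, that is, if every rational solution of $\calH(F)$ has denominator divisible by $P$. It is \emph{minimal} if it has least rank among the obstructed cells. It is \emph{simple} if its fixations are linearly independent on $L_F$.
\end{definition}

Equivalently, $F$ is obstructed when its equations for the square of side $P/p$ have no $p$-integral solution. Every cell in the closure of an obstructed cell is obstructed, so obstructed cells exist exactly when $q\geq q_0$.

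Each fixation $H$ has a linear form $s_H(\bfz,N)$, namely $x_i$, $N-x_i$, $y_i$, or $N-y_i$. Let $F$ be simple and let $\zeta^{\ind F}=1$. The forms $s_H$ of the fixations of $F$ map the integer points of $L_F\times\bbR$ onto a subgroup $\Gamma_F$ of finite index in the group of all integer vectors $s=(s_H)$. On the kernel $N$ is a multiple of $\ind F$, so $\zeta^N$ is a character of $\Gamma_F$. Its extensions to all integer vectors form a finite nonempty set $X_F(\zeta)$ of tuples $\xi=(\xi_H)$ of roots of unity, characterized by
\begin{equation}\label{eq:X}
\prod_H\xi_H^{s_H(\bfz,N)}=\zeta^N\qquad\text{for all integer points }(\bfz,N)\in L_F\times\bbR.
\end{equation}
The average of $\prod\xi_H^{s_H}$ over $X_F(\zeta)$ is $\zeta^N$ on $\Gamma_F$ and $0$ elsewhere. Put $f(\xi)=\xi/(1-\xi)$. Provided that no $\xi_H$ equals $1$, we can therefore define
\begin{equation}\label{eq:sigma}
\sigma_F(\zeta)=\lim_{\tau\to1^-}\sum_{s\in\Gamma_F,\ s>0}\zeta^N\tau^{\sum s_H}
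=\frac1{|X_F(\zeta)|}\sum_{\xi\in X_F(\zeta)}\prod_Hf(\xi_H).
\end{equation}
This number is unchanged by relabelling the pieces and by symmetries of the square that preserve the set of move directions. The half-turn is always such a symmetry.

Let $\mu_F$ be the M\"obius number of $L_F$ in the intersection lattice of the attack hyperplanes. It is nonzero, with sign $(-1)^{\operatorname{codim}L_F}$ \cite{Rota}. The following is a leading-term version of the local formulas mentioned in the introduction.

\begin{proposition}\label{prop:local}
Suppose that the minimal cells have rank $r$ and are all simple. There are numbers $\omega_F>0$, with $\omega_F=1/\Delta(F)$ when $F$ is a vertex, such that for every root of unity $\zeta$ of order divisible by $P$,
\begin{equation}\label{eq:local}
\lim_{t\to\zeta}(1-t/\zeta)^{2q-r+1}U_q(t)=\sum_F\mu_F\,\omega_F\,\sigma_F(\zeta).
\end{equation}
The sum is over the minimal cells with $\zeta^{\ind F}=1$. For these cells no $\xi\in X_F(\zeta)$ has a coordinate equal to $1$.
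\end{proposition}

\begin{proof}
Suppose $\xi_H=1$. By \eqref{eq:X}, the order of $\zeta$ divides the index of the system obtained by omitting $H$. Since $F$ is simple, this system belongs to a cell of rank $r-1$, contrary to minimality.

Choose a rational point in each cell $G$. If $G$ is unobstructed, the solutions of $\calH(G)$ with denominator not divisible by $P$ are dense in its affine hull, and we choose one of them. Let $N_G$ be the denominator of the chosen point $\bfz_G$, and put $\bfw_G=N_G(\bfz_G,1)$. Thus $P\mid N_G$ if and only if $G$ is obstructed.

By barycentric subdivision, the cone over the union of the full-dimensional cells is the disjoint union of the open cones spanned by $\bfw_{F_0},\dots,\bfw_{F_m}$, where $F_0<\dots<F_m$ is a chain of cells and $F_m$ is full-dimensional. Such a chain contributes
\[
\sum_{\bfw\in\Pi}t^{N(\bfw)}\Big/\prod_{i=0}^m\big(1-t^{N_{F_i}}\big)
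\]
to $U_q$, where $\Pi$ is the set of integer points $\sum\lambda_i\bfw_{F_i}$ with $0<\lambda_i\leq1$.

Put $k=2q-r$. Only obstructed cells give factors that vanish at $\zeta$. So a chain affects the limit only if $\dim F_i=i$ for $i\leq k$, the cell $F=F_k$ is minimal, and $\zeta^N=1$ on the lattice $\Lambda'$ generated by $\bfw_{F_0},\dots,\bfw_{F_k}$. Let $\Lambda_F$ be the lattice of integer points in the span of $F\times\{1\}$. The set $\Pi$ maps onto the corresponding set for the image cone in $\bbZ^{2q+1}/\Lambda_F$, and each fiber is a translate of a set of representatives of $\Lambda_F/\Lambda'$. If $\zeta^{\ind F}\neq1$, the numerator therefore vanishes at $\zeta$. Otherwise the chain contributes
\[
\frac{[\Lambda_F:\Lambda']}{N_{F_0}\cdots N_{F_k}}
\]
times the value, at the character $\zeta^N$, of the rational generating function of the image cone. Let $\omega_F$ be the sum of the displayed factor over the chains $F_0<\dots<F_k=F$.

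As $F_{k+1}<\dots<F_m$ varies, the image cones partition the set on which the fixation forms of $F$ are positive and all attack equations of $F$ fail. By M\"obius inversion, the indicator function of this set is $\sum_{L\supseteq L_F}\mu(L)[C_L]$. Here $C_L$ is the part of the image of $L\times\bbR$ on which the fixation forms are positive. Because $F$ is simple, $C_L$ contains a line when $L\neq L_F$. The rational generating function is linear in the indicator function and vanishes on polyhedra that contain a line \cite[Theorem~3.1]{BP}. Only $L=L_F$ remains, and it gives $\mu_F\sigma_F(\zeta)$.
\end{proof}

When there are few fixations the sign of $\sigma_F(\zeta)/\zeta$ can be read off.

\begin{lemma}\label{lem:sign}
Let $F$ be a cell in the sum \eqref{eq:local}. Then $\sigma_F(\zeta)/\zeta$ is negative if the fixations of $F$ are
\begin{itemize}
\item[(a)] two, on opposite sides of the square, or
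\item[(b)] four, with two on opposite sides and two on a third side,
\end{itemize}
and it is positive if they are
\begin{itemize}
\item[(c)] four, one on each side.
\end{itemize}
\end{lemma}

\begin{proof}
Apply \eqref{eq:X} to configurations with all pieces at one point. The product $\alpha$ of the $\xi_H$ on the left side equals the product on the right side, the product $\beta$ on the bottom equals the product on the top, and $\alpha\beta=\zeta$. For $|\xi|=1$ we have $f(\xi)^2=-\xi/|1-\xi|^2$ and $f(\xi)f(\xi^{-1})>0$. In the three cases each term of \eqref{eq:sigma} has the form $f(\zeta)^2$, $f(\zeta)^2f(\xi)f(\xi^{-1})$, or $f(\alpha)^2f(\beta)^2$, respectively.
\end{proof}

A piece is \emph{active} in $F$ if it occurs in an equation of $\calH(F)$. We \emph{free} a piece by moving it to a generic interior point, which deletes the equations that involve it. Adding inactive pieces to an obstructed vertex of $q_0$ pieces shows that minimal cells have rank at most $2q_0$.

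\begin{lemma}\label{lem:active}
In a minimal cell, and in any obstructed cell of $q_0$ pieces, there are at least $q_0$ active pieces. They occupy distinct points and are connected by attack equations.
\end{lemma}

\begin{proof}
The active pieces alone form an obstructed cell, so there are at least $q_0$ of them. Freeing one of two coincident pieces does not change the index. If the active pieces fall into two groups with no attack between them, the index is the least common multiple of the indices of the groups, so one group can be freed with the cell remaining obstructed. Either operation lowers both the rank and the number of active pieces.
\end{proof}

\section{Obstructed cells for two-move riders}\label{sec:twomove}

Now let $\bbP$ have two moves and let $q\geq q_0$. We will refer to the following condition.
\begin{itemize}
\item[$(*)$] $P$ divides neither $c_1$ nor $c_2$. Moreover, either $P$ divides neither $d_1$ nor $d_2$, or no chain of at most $q$ attacking pieces reaches from the bottom of the square to the top.
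\end{itemize}

\begin{lemma}\label{lem:rank}
Let $F$ be a minimal cell with $j$ active pieces.
\begin{enumerate}
\item The rank of $F$ is at least $j+1$. If equality holds, then $F$ is simple of type \textup{(a)} and $L_F$ has codimension $j-1$.
\item Under $(*)$, every basis of the fixations on $L_F$ contains at least two $x$-fixations and two $y$-fixations. In particular $F$ has rank at least $j+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By connectedness the attack equations have rank at least $j-1$. Some two fixations lie on opposite sides, since otherwise all pieces could be put at one corner. Say they are $x$-fixations. They are independent on $L_F$, because $L_F$ contains $F$ and is invariant under translating all pieces. If the rank is $j+1$, the attack equations along a spanning tree define $L_F$. Then the $x$-coordinates of the active pieces and any one of their $y$-coordinates are independent on $L_F$, so there is no third fixation.

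(2) Suppose a basis has at most one $y$-fixation. Use the coordinates $u=y-d_1x/c_1$ and $v=y-d_2x/c_2$, so that $u-v=\kappa x$ with $\kappa=d_2/c_2-d_1/c_1$. Take a point of $F$ and replace every $u_i$ by $\kappa\lfloor u_i/\kappa\rfloor$ and every $v_i$ by $\kappa\lfloor v_i/\kappa\rfloor$. This preserves the attack equations and the $x$-fixations. Now each $x_i$ is an integer and the denominator of each $y_i$ divides $\lcm(c_1,c_2)$. A vertical translation restores the $y$-fixation, so $F$ is unobstructed.

If a basis has at most one $x$-fixation, we argue symmetrically under the first alternative in $(*)$. Under the second, putting all pieces at a suitable corner gives a solution.
\end{proof}

\begin{proposition}\label{prop:easy}
We have $P\mid\pi_q$ in each of the following cases.
\begin{enumerate}
\item Some obstructed cell of $q_0$ pieces has rank $q_0+1$. This holds if $P\mid D_2$.
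\item Condition $(*)$ holds, $q_0=3$, and no corner segment of length at most $3$ is obstructed.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\zeta$ of order $P$. In case (1), Lemma~\ref{lem:rank} shows that every minimal cell is simple of type (a), with $L_F$ of codimension $q_0-1$. By Lemma~\ref{lem:sign} the terms of \eqref{eq:local} are real multiples of $\zeta$ with a common sign, so $U_q$ has a pole at $\zeta$. If $P\mid D_2$, then $P$ divides the larger coordinate of some move. Two pieces on opposite sides that attack along this move form an obstructed cell of rank $3$.

In case (2), Lemma~\ref{lem:rank} shows that a minimal cell has three active pieces and rank $6$. By Theorem~\ref{thm:HM} these pieces are two corners and a crossing point. The cell is simple and has two attack equations. The corners are adjacent if the slopes have opposite signs, and opposite otherwise. So all minimal cells have type (b), or all have type (c), and we conclude as before.
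\end{proof}

For the remaining prime powers we will usually be able to ignore interior pieces.

\begin{lemma}\label{lem:traj}
Suppose that $p\nmid\delta/(gh)$ and $P\nmid gh$. In a minimal cell, and in any obstructed cell of $q_0$ pieces, the active pieces form a trajectory segment of length $q_0$. If the rank is $2q_0$, this segment is a rigid cycle or starts at a corner.
\end{lemma}

\begin{proof}
We claim that an obstructed cell stays obstructed when an interior piece is freed. Suppose the remaining equations have a $p$-integral solution for the square of side $N=P/p$. In $\bbZ_{(p)}$, both $g$ and $h$ divide $N$. Attacking pieces have $x$-coordinates congruent modulo $g$ and $y$-coordinates congruent modulo $h$. After translating the connected groups that have no $x$-fixation or no $y$-fixation, we may therefore assume that all these pieces lie in $g\bbZ_{(p)}\times h\bbZ_{(p)}$. The two forms $(d_ix-c_iy)/(gh)$ map this module isomorphically onto $\bbZ_{(p)}^2$. The deleted equations only prescribe the values of these forms at the freed piece, so the solution extends. This proves the claim.

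Thus all active pieces are on the boundary, and by Lemma~\ref{lem:active} they form a trajectory segment of length $j\geq q_0$. Its rank is at least $2j-1$ and at most $2q_0$, so $j=q_0$. A segment of full rank is a rigid cycle or contains a corner, by Theorem~\ref{thm:HM}. If the corner were not at an end, a shorter segment starting from it would be obstructed.
\end{proof}

\begin{remark}\label{rem:edges}
In the setting of Lemma~\ref{lem:traj}, suppose that every obstructed vertex of $q_0$ pieces is a noncyclic segment containing exactly one corner. These vertices are simple. An obstructed cell of positive dimension has one of them in its closure, and by the lemma it arises by dropping one of the two fixations at the corner. If neither omission gives an obstructed system, then for each $q\geq q_0$ the minimal cells consist of such a vertex together with inactive pieces.
\end{remark}

\section{Period collapse}\label{sec:collapse}

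\subsection{Two moves}

\begin{theorem}\label{thm:two}
Let $K\geq3$ be odd and let $q=2K+2$. Let $c$ and $d$ be coprime odd positive integers such that $3\nmid c$ and
\[
5K-2<2c/d<5K.
\]
For the rider with moves $(c,d)$ and $(-2c,3d)$, the denominator $D_q$ is divisible by $4$ and the period $\pi_q$ is not.
\end{theorem}

For each $K$ there are infinitely many such pairs $(c,d)$.

\begin{proof}
Take $P=4$. Since $\delta=5cd$ is odd, Lemma~\ref{lem:traj} applies. Put $a=d/c$, so that the slopes are $a$ and $-3a/2$.

\smallskip\noindent\emph{The obstructed cells.}
A trajectory keeps its vertical direction when it meets the left or right side. A cycle must therefore travel from the bottom to the top and back. Each step changes the height by at most $3a/2$, so a cycle has length at least $4/(3a)>(10K-4)/3>q$.

Up to the half-turn, two trajectories start at corners. The first $q$ points of the trajectory from $\bfz_1=(1,0)$ are
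\begin{gather*}
\bfz_{2i}=\Big(0,\frac{(5i-2)a}2\Big)\quad(1\leq i\leq K),\qquad
\bfz_{2i+1}=\Big(1,\frac{5ia}2\Big)\quad(0\leq i<K),\\
\bfz_{q-1}=\Big(\frac1a-\frac{5K-2}2,\,1\Big),\qquad
\bfz_q=\Big(1,\,\frac52-\frac{15Ka}4\Big).
\end{gather*}
Call this vertex $\bfv$. Its denominator $M$ is $4$ modulo $8$, and $y_q$ is its only coordinate with denominator divisible by $4$. The trajectory from $(0,0)$ alternates between the points $(0,5ia/2)$ and $(1,(5i-3)a/2)$ for $2K$ points. It then visits $(x,1)$ and $(0,1-ax)$, where $1-x=(2/a-5K+3)/3$. None of these denominators is divisible by $4$. Hence $q_0=q$, and the obstructed vertices are $\bfv$ and its half-turn image, with all labellings.

Drop one fixation of $\bfz_1$, and move that piece to $(1,a/2)$ or $(4/3,0)$. In the resulting solution $\bfz_2,\dots,\bfz_{2K}$ rise by $a/2$, the coordinate $x_{q-1}$ decreases by $1/2$, and $y_q$ becomes $5/2-(15K+3)a/4$. As $K$ is odd, no denominator is divisible by $4$. By Remark~\ref{rem:edges} the minimal cells are the vertices above. By Proposition~\ref{prop:local}, it remains to show that $\sigma_\bfv(\zeta)=0$ whenever $\zeta^M=1$ and the order of $\zeta$ is divisible by $4$.

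\smallskip\noindent\emph{Reduction to a signed sum.}
Let $G_N(\tau)$ be the sum of $\tau^{\sum s_H(\bfz,N)}$ over the integer points $\bfz\in L_\bfv$ at which all fixation forms of $\bfv$ are positive. Since $\zeta^{M/2}=-1$, Equation~\eqref{eq:sigma} gives
\[
\sigma_\bfv(\zeta)=\lim_{\tau\to1^-}\sum_{0\leq N<M/2}\zeta^N\big(G_N(\tau)-G_{N+M/2}(\tau)\big).
\]
Translation by $\frac M2(\bfv,1)$ preserves each $s_H$, and $\frac M2\bfv$ is integral except that its coordinate $y_q$ is half an odd integer. Therefore
\begin{equation}\label{eq:signed}
G_N(\tau)-G_{N+M/2}(\tau)=\sum(-1)^{2y_q}\tau^{\sum s_H(\bfz,N)},
\end{equation}
where the sum is over the points of $L_\bfv$ with positive fixation forms, with $2y_q\in\bbZ$, and with all other coordinates integral.

These points correspond bijectively to the integer tuples $(x_1,\dots,x_{2K},x_q,y_1,y_{q-1})$ satisfying
\begin{gather*}
x_{2i-1}<N,\quad x_{2i}>0,\quad x_q<N,\quad y_1>0,\quad y_{q-1}<N,\\
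x_1\equiv\dots\equiv x_{2K}\equiv x_q\ (\mathrm{mod}\ c),\qquad
x_{2i-1}\equiv x_{2i}\ (\mathrm{mod}\ 2c),\qquad
y_1\equiv y_{q-1}\ (\mathrm{mod}\ d),
\end{gather*}
for $1\leq i\leq K$. From $2y_q=2y_{q-1}-3d(x_q-x_{q-1})/c$ we get $2y_q\equiv x_q+x_{q-1}\pmod2$. A move $(c,d)$ preserves the parity of $x+y$, and a move $(-2c,3d)$ changes it. Hence
\[
2y_q\equiv x_q+(y_1+y_{q-1})+x_1+\sum_{i=1}^K\frac{x_{2i-1}-x_{2i}}{2c}\pmod2.
\]

\smallskip\noindent\emph{The sum tends to zero.}
Fix the common residue of the $x_i$ modulo $c$. The corresponding part of \eqref{eq:signed} is a product of a sum over $x_q$, a sum over $(y_1,y_{q-1})$, and $K$ sums over the pairs $(x_{2i-1},x_{2i})$. The first two are built from finitely many alternating geometric series, so they stay bounded as $\tau\to1$.

In our residue class let $x_+$ be the largest integer below $N$ and $x_-$ the least positive integer, and put $\ell=(x_+-x_-)/c$. Write $x_{2i-1}=x_+-\alpha c$ and $x_{2i}=x_-+\beta c$, and let $T=\tau^c$. Up to a sign and a power of $\tau$, the sum for the first pair is $A$ and the sum for each other pair is $B$, where
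\[
A=\sum(-1)^{\alpha+(\ell-\alpha-\beta)/2}\,T^{\alpha+\beta},\qquad
B=\sum(-1)^{(\ell-\alpha-\beta)/2}\,T^{\alpha+\beta}.
\]
Both sums run over $\alpha,\beta\geq0$ with $\alpha+\beta\equiv\ell\pmod2$. If $\ell$ is odd, the terms of $A$ with a given value of $\alpha+\beta$ cancel, so $A=0$. If $\ell$ is even, then
\[
A=\pm\frac1{1+T^2},\qquad B=\pm\frac{1-T^2}{(1+T^2)^2}.
\]
In both cases $AB^{K-1}\to0$ as $\tau\to1$. Thus $\sigma_\bfv(\zeta)=0$.
\end{proof}

\begin{example}
Take $K=3$ and the moves $(7,1)$ and $(-14,3)$. We show that $D_8=420$ and $\pi_8=210$. The two trajectories begin
\begin{gather*}
(1,0),\ (0,\tfrac3{14}),\ (1,\tfrac5{14}),\ (0,\tfrac47),\ (1,\tfrac57),\ (0,\tfrac{13}{14}),\ (\tfrac12,1),\ (1,\tfrac{25}{28}),\\
(0,0),\ (1,\tfrac17),\ (0,\tfrac5{14}),\ (1,\tfrac12),\ (0,\tfrac57),\ (1,\tfrac67),\ (\tfrac13,1),\ (0,\tfrac{20}{21}).
\end{gather*}
At the first seven points of each, $u=x-7y$ and $v=3x+14y$ lie in $\frac16\bbZ$. Since $x=(2u+v)/5$ and $y=(v-3u)/35$, the relevant crossing points have denominators dividing $210$. One of them is $(\frac35,\frac3{35})$. Hence $D_8=420$, and $\pi_8\mid210$ by Theorem~\ref{thm:two}. Proposition~\ref{prop:easy} gives $70\mid\pi_8$.

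For $P=3$ we have $q_0=7$, and up to symmetry the only obstructed vertex $\bfv$ consists of the first seven points of the second list. Moving $(0,0)$ to $(0,\frac17)$ or $(-1,0)$ gives a $3$-integral solution, so Remark~\ref{rem:edges} applies. On $L_\bfv$, the difference $y_7-y_6$ is $N/7$ plus a $3$-integral combination of the fixation forms. For any integer values of those forms we can choose $N$ so that $y_7-y_6\in3\bbZ_{(3)}$, which makes the point $3$-integral. Thus $\Gamma_\bfv$ has index prime to $3$.

So for $\zeta$ of order $3$, exactly one element of $X_\bfv(\zeta)$ has $3$-power order, and the others differ from it by characters of order prime to $3$. At a prime above $3$, the number $1-\xi$ is a nonunit if and only if the root of unity $\xi$ has $3$-power order. One term of \eqref{eq:sigma} therefore has smaller valuation than all the others. Hence $\sigma_\bfv(\zeta)\neq0$ and $3\mid\pi_8$.
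\end{example}

\subsection{Three or more moves}

\begin{theorem}\label{thm:three}
Let $k\geq3$ and let $p>2k$ be prime. For the rider with the $k$ moves
\[
(2,1),\quad(2,-1),\quad(p+1,p),\quad\text{and}\quad(1,i)\ \text{ for }2\leq i\leq k-2,
\]
the prime $p$ divides $D_3$ but not $\pi_3$.
\end{theorem}

\begin{proof}
Take $P=p$. The determinant $\delta_{ij}$ of any two moves is prime to $p$. So is every coordinate of a move, except the second coordinate of $(p+1,p)$. If a line in a move direction through a corner meets the boundary again, the denominator of that point is the larger coordinate of the move, so the point is $p$-integral. Every vertex of at most two pieces consists of corners and such points, and is therefore $p$-integral.

Let $\bfz$ be an obstructed vertex of three pieces. By Lemma~\ref{lem:active} the pieces are distinct and connected. They are not on one line in a move direction, since such a line carries at most three fixations and four would be needed.

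Suppose they attack pairwise, along moves $\bfm_1,\bfm_2,\bfm_3$. They form a translate of $\lambda$ times the triangle with sides $\delta_{23}\bfm_1$, $\delta_{31}\bfm_2$, $\delta_{12}\bfm_3$. Two fixations lie on opposite sides, so $1/|\lambda|$ is the largest absolute value of a coordinate of these three vectors (compare \cite{qqs4}). This number is prime to $p$, because $p+1>p$. Then $\bfz$ is $p$-integral, a contradiction.

So we may assume that $\bfz_2$ attacks $\bfz_1$ and $\bfz_3$ along different moves, and there are at least four fixations. If $\bfz_2$ is a corner, or if both $\bfz_1$ and $\bfz_3$ are corners, then $\bfz$ is $p$-integral. So we may assume that $\bfz_1$ is the only corner and that $\bfz_2$ and $\bfz_3$ are on the boundary. Then $\bfz_2$ is $p$-integral, so $\bfz_3$ must be reached along $(p+1,p)$ and lie on the top or bottom. That move has slope less than $1$, so $\bfz_2$ is on the left or right side and the first move is $(2,\pm1)$. Up to relabelling and the half-turn, the obstructed vertices are therefore
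\[
\bfv_+=\Big((0,0),\big(1,\tfrac12\big),\big(\tfrac{p-1}{2p},0\big)\Big),\qquad
\bfv_-=\Big((0,1),\big(1,\tfrac12\big),\big(\tfrac{p-1}{2p},0\big)\Big).
\]
Each gives twelve vertices. They are simple, with denominator $2p$ and M\"obius number $1$.

The fixation forms are $s_1=x_1$, $s_3=N-x_2$, $s_4=y_3$, and $s_2=y_1$ for $\bfv_+$ or $s_2=N-y_1$ for $\bfv_-$. Integers $N,s_1,\dots,s_4$ determine a point of $L_{\bfv_\pm}$, which is integral exactly when $y_2-y_3\in p\bbZ$. For $\bfv_+$ we have $y_2=s_2+(N-s_1-s_3)/2$, and for $\bfv_-$ we have $y_2=(N+s_1+s_3)/2-s_2$. So the condition is
\[
N\equiv\pm(s_1-2s_2+s_3)+2s_4\pmod{2p}.
\]
Every coefficient here is prime to $p$, so dropping a fixation gives an unobstructed system. Dropping an attack equation disconnects the pieces and does the same. Thus the minimal cells are the vertices.

For $\zeta$ of order $p$ or $2p$, each set $X_{\bfv_\pm}(\zeta)$ has one element. Using $f(\xi^{-1})=-\xi^{-1}f(\xi)$ we find
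\begin{align*}
\sigma_{\bfv_+}(\zeta)&=f(\zeta)^2f(\zeta^{-2})f(\zeta^2)=-\zeta^{-2}f(\zeta)^2f(\zeta^2)^2,\\
\sigma_{\bfv_-}(\zeta)&=f(\zeta^{-1})^2f(\zeta^2)^2=\zeta^{-2}f(\zeta)^2f(\zeta^2)^2.
\end{align*}
These cancel in \eqref{eq:local}. For other roots of unity of order divisible by $p$ the sum is empty. Hence $p\nmid\pi_3$.
\end{proof}

When $k=3$ the proof works for every odd prime, so the rider with moves $(2,1)$, $(2,-1)$, $(4,3)$ is a counterexample. Together with the one-move case in \cite{qqs4}, the two theorems give the following.

\begin{corollary}
Conjecture~\ref{conj} holds for all riders with exactly $k$ moves if and only if $k=1$. For each $k\geq3$, the ratio $D_3/\pi_3$ is unbounded on the riders with $k$ moves.
\end{corollary}

\section{Two-move riders without collapse}\label{sec:exact}

\begin{theorem}\label{thm:exact}
We have $\pi_q=D_q$ for all $q\geq1$ when the moves are
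\begin{enumerate}
\item $(c_1,d_1)$ and $(c_2,d_2)$ with $0<d_1<c_1$ and $0<c_2<d_2$, or
\item $(c,d)$ and $(-d,c)$ with $0<d<c$, or
\item $(c,d)$ and $(c,-d)$ with $0<d<c$.
\end{enumerate}
\end{theorem}

We treat the three families in turn. Let $P>1$ be the largest power of a prime $p$ that divides $D_q$; we must show that $P\mid\pi_q$. By Proposition~\ref{prop:easy} we may assume that $P\nmid D_2$. We write $e(\theta)=e^{2\pi i\theta}$.

\subsection{Slopes of the same sign}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(1)]
Put $a=d_1/c_1$ and $b=c_2/d_2$. We use the description of the trajectories in \cite[Proposition~6.1 and the proof of Theorem~6.2]{HM}. There are no rigid cycles. Up to the half-turn, two trajectories leave a corner, one from $(0,0)$ and one from $(1,1)$. Both alternate between the right side and the bottom. Their distances from $(1,0)$ are $1,a,ab,a^2b,\dots$ and $1,b,ab,ab^2,\dots$. In the coordinates $(1-x,y)$, their crossing points are $(ab)^iC$ and $(ab)^i((b,a)-C)$ for $i\geq0$, where
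\[
C=\frac{(b(1-a),\,a(1-b))}{1-ab}.
\]
The point $C$ is a crossing point of two corners.

In lowest terms $ab$ has numerator $c_2d_1/(gh)$ and denominator $c_1d_2/(gh)$, and their difference is $\pm\delta/(gh)$. If $p\mid\delta/(gh)$, then $p$ divides neither of them. So no corner segment is obstructed, $P$ divides the denominator of $C$, and $q_0=3$. Also $c_1$ and $c_2$ contain the same power of $p$, as do $d_1$ and $d_2$, so $(*)$ holds. Proposition~\ref{prop:easy} applies.

Otherwise Lemma~\ref{lem:traj} applies, since $gh\mid D_2$. Let $k=q_0-1\geq2$, and let $\bfv$ and $\bfv'$ be the segments with $k$ steps from $(0,0)$ and $(1,1)$. After dropping a corner fixation we can put the last $k$ pieces at $(1,0)$, and the denominator of the first piece then divides $D_2$. So Remark~\ref{rem:edges} applies.

\smallskip\noindent\emph{One contribution.}
Suppose $\bfv$ is obstructed, and assume first that $g=h=1$. Number the pieces $0,\dots,k$. In the coordinates $(N-x,y)$, write piece $j$ as $(t_j,s_j)$ for even $j$ and as $(s_j,t_j)$ for odd $j$. The fixation forms are $s_0,\dots,s_k$ and $s_*=N-t_0$. The attack equations are $t_j=\lambda_j(t_{j-1}-s_j)+s_{j-1}$, where $(\lambda_1,\lambda_2,\dots)=(a,b,a,\dots)$. With $\nu_j=\lambda_{j+1}\cdots\lambda_k$ they give
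\[
t_k=\nu_0t_0+\nu_1s_0+\sum_{j=1}^{k-1}(\nu_{j+1}-\nu_{j-1})s_j-\nu_{k-1}s_k.
\]
Suppose $t_0$, $t_k$, and all $s_j$ are integers. Solving forward, each $t_j$ has a denominator built from primes dividing $c_1d_2$. Solving backward, it has one built from primes dividing $c_2d_1$. So each $t_j$ is an integer.

Let $M$ be the denominator of $\nu_0$. It follows that $\Delta(\bfv)=M$ and that any integers $s_j$ determine exactly one $t_0$ modulo $M$. For $\zeta=e(u\nu_0)$ with $u$ prime to $M$, the set $X_\bfv(\zeta)$ has one element, and
\begin{equation}\label{eq:product}
\sigma_\bfv(\zeta)=f(\zeta)\,f(e(-u\nu_1))\,f(e(u\nu_{k-1}))\prod_{j=1}^{k-1}f\big(e(u(\nu_{j-1}-\nu_{j+1}))\big)\neq0.
\end{equation}
No argument of $f$ equals $1$, because $p$ divides the denominator of $\lambda_k$.

For general $g$ and $h$, the first coordinates of the pieces at an integer point of $L_\bfv$ share a residue $\rho\in(-g,0]$ modulo $g$. The second coordinates share a residue in $(-h,0]$ modulo $h$. Subtracting the residues and dividing by $g$ and $h$ gives an integer point for the moves $(c_i/g,d_i/h)$, and preserves positivity of the $s_j$. Define $\lambda_j$, $\nu_j$, $M$, and $t_0$ for these reduced moves. Then $\Delta(\bfv)=gM$ and $N=s_*+\rho+gt_0$. For $\zeta$ of order $gM$ the series in \eqref{eq:sigma} factors. Its limit is $h\sum_\rho\zeta^\rho$ times the product in \eqref{eq:product}, where now $e(u\nu_0)=\zeta^g$. This is nonzero because $\zeta^g\neq1$. The same reasoning applies to $\bfv'$.

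\smallskip\noindent\emph{Two contributions.}
We have
\[
\Delta(\bfv)=g(c_1/g)^{\lceil k/2\rceil}(d_2/h)^{\lfloor k/2\rfloor},\qquad
\Delta(\bfv')=h(d_2/h)^{\lceil k/2\rceil}(c_1/g)^{\lfloor k/2\rfloor}.
\]
If these differ, let the order of $\zeta$ be the larger of those that are divisible by $P$. Only one of the two segments then contributes to \eqref{eq:local}, and the sum is nonzero. If they are equal, then either $k$ is even and $g=h$, or $k$ is odd and $c_1=d_2$. Each alternative forces $g=h=1$.

For even $k$, both segments have $\nu_0=(ab)^{k/2}$ and $0<\nu_0<\dots<\nu_k=1$. Take $u=1$ and use $f(e(\theta))=ie^{\pi i\theta}/(2\sin\pi\theta)$. For both segments the angles $\theta$ in \eqref{eq:product} lie in $(-1,1)$, have the same signs, and sum to $2\nu_0-1$. So the two contributions have a positive ratio and do not cancel.

For odd $k$, put $m=c_1=d_2$. If $d_1=c_2$ the two products coincide, so let $d_1\neq c_2$; then $m\geq3$. Write $\zeta=e(\varphi)$ with $\varphi$ of order $m^k$ in $\mathbb Q/\bbZ$. Rationals with denominator prime to $m$ act on the multiples of $\varphi$. Put $R=1/(ab)=m^2/(d_1c_2)$ and $\gamma=d_1/c_2$. The factors of \eqref{eq:product} involving the $\nu_j$ with even $j$ agree for the two segments. The other factors multiply to $W(\psi)$ for $\bfv$ and to $W(\gamma\psi)$ for $\bfv'$, where $\psi=\varphi/a$ and
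\[
W(\psi)=f(e(-\psi))\prod_{i=0}^{(k-3)/2}f\big(e((1-R)R^i\psi)\big).
\]
If \eqref{eq:local} vanished for every such $\zeta$, then $W(\gamma\psi)/W(\psi)$ would be a negative constant on the elements $\psi$ of order $m^{k-1}$. For $k=3$ this is impossible, since $R\psi=0$ and so $W>0$.

For $k\geq5$, replace $\psi$ by $\psi+j/m^2$, which changes only the first two factors of $W$. Recall that $1/f(\xi)=\xi^{-1}-1$. The nonconstant characters of $j\in\bbZ/m^2\bbZ$ that occur in $1/W(\psi+j/m^2)$ are thus exactly $e(\pm j/m^2)$. Those in $1/W(\gamma\psi+\gamma j/m^2)$ are exactly $e(\pm\gamma j/m^2)$. Hence $d_1\equiv\pm c_2\pmod{m^2}$, which is impossible for distinct integers between $1$ and $m-1$.
\end{proof}

\subsection{Orthogonal slopes}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(2)]
Here $g=h=1$ and $\delta=c^2+d^2$, and the quarter-turn is a symmetry. Put $a=d/c$. The only cycle $\mathcal O$ consists of the four rotations of $(d/(c+d),0)$, and it is rigid \cite[Theorem~6.4]{HM}. A trajectory from a corner runs counterclockwise around the square. After $j$ steps its distance from the preceding corner is $t_j$, where $t_0=0$ and $t_j=a(1-t_{j-1})$. The denominator of $t_j$ is $c^j$.

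\smallskip\noindent\emph{Case $p\mid c$.}
By Lemma~\ref{lem:traj}, the obstructed vertices of $q_0$ pieces are the four rotations of a corner segment with $k=q_0-1$ steps. After dropping a corner fixation, put the last piece at a corner and solve backward. All pieces but the first are $p$-integral, and the first becomes so on multiplication by $c$. Thus Remark~\ref{rem:edges} applies.

Let $s_j$ be the distance of piece $j$ from its side, and $t_j$ its coordinate along that side. The fixation forms are $t_0,s_0,\dots,s_k$, and the attack equations are $t_j=a(N-s_j-t_{j-1})+s_{j-1}$. In the resulting expression for $t_k$, the coefficient of $N$ has denominator $c^k$, and all other denominators divide $c^k$. For any integer values of the fixation forms we can therefore choose $N$ to make $t_k$ an integer, and then all $t_j$ are integers as before. So $X_F(\zeta)$ has one element and $\sigma_F(\zeta)\neq0$. By symmetry this value is the same for all minimal cells.

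\smallskip\noindent\emph{Case $p\nmid c\delta$.}
By Lemma~\ref{lem:traj}, the obstructed vertices of $q_0$ pieces are the labellings of $\mathcal O$. Thus $p\mid c+d$ and $p\nmid cd$. A noncyclic segment has a $p$-integral solution, found by starting at a corner and solving forward. So the active pieces of each minimal cell form $\mathcal O$. These cells are simple of type (c), and Lemma~\ref{lem:sign} shows that \eqref{eq:local} is nonzero for $\zeta$ of order $P$.

\smallskip\noindent\emph{Case $p\mid\delta$.}
Now $p\nmid cd$. The corners $(0,0)$ and $(1,0)$ have the crossing point $(c^2,cd)/\delta$, so Proposition~\ref{prop:easy} applies if $P\mid\delta$. Suppose $P\nmid\delta$. The denominator of a crossing point divides $\delta$ times the common denominator of the boundary points that attack it. Hence $p\mid c+d$. This forces $p=2$, with $c$ and $d$ odd, $\delta\equiv2\pmod4$, and $4\mid P\mid2(c+d)$.

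Work over $\bbZ_{(2)}$ on the square of side $N=P/2$. Call a point even or odd according to $x+y$. Attacking points have equal parity, and lines in the two move directions through points of equal parity meet at a $2$-integral point. So a cell is unobstructed if the equations among its boundary pieces have a $2$-integral solution in which all these pieces have one parity.

The boundary pieces of a minimal cell $F$ fall into trajectory segments. A noncyclic segment has an even solution, found by starting at a corner. If the segment contains no corner it also has an odd solution, found by starting at distance $1$ from a corner. Hence $F$ contains $\mathcal O$. If $P\mid c+d$, then $\mathcal O$ is itself obstructed and we finish as in the previous case.

Otherwise the points of $\mathcal O$ are $2$-integral and odd. Then $F$ must also contain a corner, and conversely every connected configuration containing $\mathcal O$ and a corner is obstructed. These five pieces account for rank $10$. No corner attacks $\mathcal O$, and a shortest connecting chain with $i$ intermediate pieces adds $i+1$ to the rank. So the minimal cells have rank $12$, and their active pieces are $\mathcal O$, a corner, and one crossing point of the two. Such crossing points exist, and the cells are simple.

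By symmetry take the corner $(0,0)$. An integer point of $L_F$ is a lattice parallelogram with sides $k_1\bfm_1$ and $k_2\bfm_2$, together with a corner piece congruent to its vertices modulo $\bbZ\bfm_1+\bbZ\bfm_2$. This description does not depend on which crossing point is used. Let $s_1,s_2,s_3,s_4$ be the left, right, bottom, and top fixation forms of $\mathcal O$, and let $(s_5,s_6)$ be the corner piece. The conditions are
\begin{gather*}
N=s_1+s_2+ck_1+dk_2=s_3+s_4+dk_1+ck_2,\\
d(s_1+dk_2-s_5)\equiv c(s_3-s_6)\pmod\delta.
\end{gather*}
Put $S=s_1+s_2-s_3-s_4$. The conditions can be met exactly when $c-d$ divides $S$, and then
\[
N=s_1+s_2+(c+d)k_2-\frac{cS}{c-d},\qquad k_2\equiv s_1+s_3+s_5+s_6\pmod2.
\]
Let $\zeta$ have order $2(c+d)$. Then $X_F(\zeta)$ consists of the tuples $(-\zeta\kappa,\zeta\kappa,-\kappa^{-1},\kappa^{-1},-1,-1)$ with $\kappa^{c-d}=\zeta^{-c}$. Since $f(\xi)f(-\xi)=-f(\xi^2)$, the number $4\sigma_F(\zeta)$ is the average of $f(\zeta^2\kappa^2)f(\kappa^{-2})$. Put $K=(c-d)/2$ and use $f(\xi)=(\xi+\dots+\xi^K)/(1-\xi^K)$. We obtain
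\[
\sigma_F(\zeta)=\frac{\zeta^2+\zeta^4+\dots+\zeta^{2K}}{4(1-\zeta^{-d})(1-\zeta^c)}.
\]
This is nonzero because $\zeta^2$ has order $c+d>K$, and it is the same for all minimal cells.
\end{proof}

\begin{remark}
The proof shows that for this family $\pi_q$ equals $1$, $c$, and $c^2(c^2+d^2)$ for $q=1,2,3$, that it equals $c^{q-1}\lcm(c+d,c^2+d^2)$ for $q=4,5$, and that it equals $c^{q-1}(c+d)(c^2+d^2)$ for $q\geq6$. For $d=1$, odd $c$, and $q\geq6$, this is twice the denominator stated in \cite[Theorem~6.5]{HM}. The extra factor comes from the crossing of $\mathcal O$ with a line through a corner, which for $c=3$ occurs at $(\frac9{40},\frac3{40})$.
\end{remark}

\subsection{Slopes that sum to zero}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(3)]
Let $\ell=\lceil c/d\rceil$, the least number of steps needed to go from the bottom to the top. By \cite[Theorem~6.9]{HM}, $D_2=c$, $D_q=2c$ for $3\leq q\leq\ell$, and $D_q=2cd$ for $q>\ell$.

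Suppose $p=2$, and either $d$ is odd or $q\leq\ell$. Then $q_0=3$ and $(*)$ holds. The denominator of a corner segment of length at most $3$ divides $cd$, and divides $c$ if $\ell\geq3$. So Proposition~\ref{prop:easy}(2) applies.

Suppose $p$ is odd. Then $P\mid d$, $q_0=\ell+1$, and $\ell-1<c/d<\ell$. There is a zigzag of $\ell$ rising steps from the bottom to the top that avoids the left and right sides. Its cell has rank $q_0+1$, and it is obstructed because each integer step rises by a multiple of $d$. So Proposition~\ref{prop:easy}(1) applies.

It remains to treat $p=2$ with $d$ even and $q>\ell$. Here $P$ is the largest power of $2$ dividing $2d$, condition $(*)$ holds, and $q_0=\ell+1$. As $\ell-1<c/d<\ell$, there is a zigzag of $\ell$ rising steps from $(0,0)$ to a top corner with all turning points in the interior. In an integer solution let $K_1$ and $K_2$ be the total multiples of $(c,d)$ and $(-c,d)$ that it uses. Then $d(K_1+K_2)=N$, and $c(K_1-K_2)$ is $0$ or $N$. So $N$ is even, $K_1-K_2$ is even, and $2d\mid N$. This cell is obstructed and has rank $q_0+3$.

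By Lemma~\ref{lem:rank}, every minimal cell $F$ therefore has $\ell+1$ active pieces, and $L_F$ is defined by the attack equations along a spanning tree. Every basis of its fixations consists of two $x$-fixations and two $y$-fixations. Let $k_i$ be the multiple of a move along edge $i$ of the tree. Apart from fixing a translation, the basis imposes two independent equations
\[
c\sum\pm k_i=\varepsilon_1,\qquad d\sum\pm k_i=\varepsilon_2,\qquad \varepsilon_1,\varepsilon_2\in\{0,\pm1\},
\]
where the sums run along the paths joining the two pairs of fixed pieces. The matrix of signs has a $2\times2$ minor equal to $\pm1$ or $\pm2$, and it has one equal to $\pm1$ if the paths differ. So if $\varepsilon_2=0$ there is a solution with denominator dividing $2c$, and if the paths differ there is one with denominator dividing $cd$. Both are excluded.

The two paths thus coincide and join a bottom corner to a top corner. Such a path has at least $\ell$ edges, so it is the whole tree. Every fixation belongs to some basis, so the four fixations at the ends are the only ones and $F$ is simple. Since no shorter path reaches the top, every step rises and the moves alternate. The two corners are therefore adjacent if $\ell$ is even and opposite if $\ell$ is odd. All minimal cells have the same type, (b) or (c), and Lemma~\ref{lem:sign} completes the proof.
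\end{proof}

We can now remove the appeal to Conjecture~\ref{conj} from the statements on partial nightriders that accompany \cite[Corollaries~6.3, 6.7, and 6.10]{HM}.

\begin{corollary}
The two-move partial nightriders have the following periods.
\[
\begin{array}{l|c|cccc}
\text{piece}&\text{slopes}&q=1&q=2&q=3&q\geq4\\ \hline
\text{lateral nightrider}&1/2,\ -1/2&1&2&4&4\\
\text{inclined nightrider}&1/2,\ 2&1&2&12&3\cdot2^{q-1}\\
\text{orthonightrider}&1/2,\ -2&1&2&20&15\cdot2^{q-1}
\end{array}
\]
\end{corollary}

\section{Open Questions}\label{sec:open}

The cancellation in Theorem~\ref{thm:two} rests on a parity argument, and we know no two-move rider whose period loses an odd prime.

\begin{question}
Is $D_q/\pi_q$ always $1$ or $2$ for a two-move rider? Which two-move riders have period collapse?
\end{question}

Each of our counterexamples concerns the first value of $q$ at which a prime power enters the denominator.

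\begin{question}
Can one rider have $\pi_q\neq D_q$ for infinitely many $q$? Does each $D_q$ divide $\pi_{q'}$ for all large $q'$?
\end{question}

Finally, our counterexamples all have a move longer than that of the knight.

\begin{question}
Is $\pi_q=D_q$ for all $q$ for the queen, or for the nightrider?
\end{question}

\end{document}
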